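\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Gauss-Bonnet theorem with degenerate singularities]
{The Gauss-Bonnet theorem for coherent tangent bundles with degenerate
singularities over manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
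In \cite{DZ} two Gauss-Bonnet formulas were obtained for coherent tangent
bundles over surfaces with boundary, provided that the singular set has at most
peaks and is transversal to the boundary. We remove both restrictions. Our
formulas hold for a class of smooth bundles which contains every real analytic
one with nowhere dense singular set. We also extend the formula for the Euler
characteristic to manifolds with boundary of any dimension, allowing singular
points of any corank. We apply the results to generic maps, to finite analytic
frontals and to analytic maps between surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Coherent tangent bundles describe the intrinsic geometry of wave fronts and of
maps between manifolds of equal dimension. They were introduced by K.~Saji,
M.~Umehara and K.~Yamada (\cite{SUY1,SUY2,SUY3}), who proved two Gauss-Bonnet
formulas for them over closed surfaces, extending \cite{Kos,LLR}. W.~Domitrz and
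M.~Zwierzy\'nski (Theorem 2.20 in \cite{DZ}) carried both formulas over to
surfaces with boundary. Their first formula reads
\begin{align}\label{EqDZ}
2\pi\chi(M)&=\int_MKdA+2\int_\Sigma\kappa_sd\tau
+\int_{\partial M\cap M^+}\hat\kappa_gd\tau
-\int_{\partial M\cap M^-}\hat\kappa_gd\tau\\
\nonumber&\quad-\sum_{p\in\mathrm{null}(\Sigma\cap\partial M)}(2\alpha_+(p)-\pi).
\end{align}
Here $K$, $\kappa_s$, $\hat\kappa_g$ are the Gaussian, singular and geodesic
curvatures, and $M^\pm$ are the sets where the signed area form $d\hat A$ equals
$\pm dA\neq0$. The sum is taken over the singular boundary points at which the
angles $\alpha_\pm(p)$ of $M^\pm$ are equal. The second formula computes
$\int_MKd\hat A+\int_{\partial M}\hat\kappa_gd\tau$. The theorem has two
hypotheses. The singular set $\Sigma$ has at most peaks, so all singular points
have rank one and all but finitely many are intrinsic cuspidal edges. Moreover
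$\Sigma$ is transversal to $\partial M$.

Later work has added particular types of singular points. K.~Saji treated the
rank zero singularities $D_4^+$ and $D_4^-$ of fronts (\cite{S1,S2}). T.~Fukuma
and A.~Honda announced formulas for what they call degenerate singular points of
finite order (\cite{FH}). K.~Hashibori (\cite{H}) applied the theorem of
\cite{DZ} to frontal bundles, keeping its hypotheses. In higher dimensions the
second formula was extended in \cite{SUY4} to closed manifolds and Morin
singularities, and Y.~Yamauchi (\cite{Y}) proved a Chern-Lashof inequality for
frontals. We know of no extension of \eqref{EqDZ} to coherent tangent bundles
of higher dimension.

We prove two theorems. Theorem \ref{ThmSurfaces} gives both formulas for
\emph{tame} bundles over surfaces. This class contains the bundles of \cite{DZ},
the fronts of \cite{S1,S2}, and \emph{every real analytic coherent tangent
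bundle whose singular set is nowhere dense}. Thus there may be points of rank
zero of arbitrary type, whole curves of such points and curves of length zero,
and $\Sigma$ may touch $\partial M$ or contain components of it. For smooth
bundles some hypothesis is necessary (Remark \ref{RemSharp}).

Theorem \ref{ThmHigher} extends \eqref{EqDZ} to \emph{every dimension and every
corank}. It applies to Morin singularities, to generic maps, and to analytic
bundles which satisfy a dimension condition, in particular to finite analytic
frontals. We extend the second formula only in dimension two.

Several ideas are borrowed. Vector fields adapted to the singular set are used
in \cite{SUY4}. Angle defects appear in the Gauss-Bonnet theorems for embedded
surfaces with isolated singularities (\cite{G,PSS}). The proof of Theorem
\ref{ThmHigher} averages indices of critical points. This method goes back to
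\cite{CL} and underlies the curvature theory of subanalytic sets
(\cite{BK,Fu}), whose normal cycle is the model for our normal set. An abstract
coherent tangent bundle has no height functions, so we use Gaussian random
sections, as L.~Nicolaescu did for the Euler form (\cite{N}).

Section \ref{SecSurfaces} introduces tame bundles and states Theorem
\ref{ThmSurfaces}, which is proved in Section \ref{SecProof1}. Theorem
\ref{ThmHigher} is stated in Section \ref{SecHigher} and proved in Section
\ref{SecProof2}. Applications are collected in Section \ref{SecAppl}.

\section{The Gauss-Bonnet theorem for surfaces}\label{SecSurfaces}

Throughout, $M$ is a compact oriented smooth manifold of dimension $n\ge2$,
possibly with boundary, and $\chi$ is the homotopy invariant Euler
characteristic.

A \emph{coherent tangent bundle} over $M$ consists of an oriented vector bundle
$\E$ of rank $n$ with a metric $\langle\cdot,\cdot\rangle$, a metric connection
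$D$, and a homomorphism $\psi:TM\to\E$ satisfying
$D_X\psi(Y)-D_Y\psi(X)=\psi([X,Y])$. Let $\lambda$ be the determinant of $\psi$
in a positive chart and a positive orthonormal frame. We put
$\Sigma=\{\lambda=0\}$ and $M^\pm=\{\pm\lambda>0\}$. Outside $\Sigma$, the map
$\psi$ identifies $D$ with the Levi-Civita connection of
$ds^2=\psi^*\langle\cdot,\cdot\rangle$.

We call $\psi$ \emph{analytic at $p$} if its matrix is given by convergent power
series in some smooth chart centered at $p$ and some smooth frame of $\E$. If
$p\in\partial M$, the chart is to identify $M$ with a half-space. The metric and
the connection need only be smooth.

In this section and the next one $n=2$ and $\Sigma$ is nowhere dense. Recall
from \cite{SUY1} that $p\in\Sigma$ is an \emph{$A_2$-point} if $d\lambda_p\ne0$
and $\ker\psi_p$ is transversal to $\Sigma$. Any other point of rank one is a
\emph{peak} if, near it, $\Sigma$ is a finite union of $C^1$-regular arcs which
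start at that point and otherwise consist of $A_2$-points.

For a positive orthonormal frame $e_1,e_2$ write $De_1=-\omega e_2$. The smooth
form $\Omega=d\omega$ is globally defined, and on $M^\pm$ it equals
$Kd\hat A=\pm KdA$. If a nowhere zero section $s$ has the argument $\theta$ in
this frame, we put
\[
\vartheta(s)=d\theta-\omega .
\]
This form depends only on the line field spanned by $s$. Its integral over a
compact piecewise $C^1$ curve is defined for continuous $s$, and is continuous
under uniform convergence to a nowhere zero section.

\begin{defn}
A point $p$ is \emph{ordinary} if near $p$ we have $\psi=h\varphi$, where $h$ is
a smooth function, $\varphi$ is a smooth homomorphism and $\varphi_p\ne0$.
Consider a smooth arc of ordinary points with tangent field $T$. It is
\emph{non-collapsed} if $\varphi(T)$ vanishes nowhere, and \emph{collapsed} if
$\varphi(T)\equiv0$. Its \emph{direction line} $\ell\subset\E$ is
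$\R\varphi(T)$ in the first case and $\im\varphi$ in the second.
\end{defn}

Since $h\neq0$ outside $\Sigma$, continuity shows that $\psi$ determines
$\varphi_p$ up to a non-zero factor. So these notions are well defined. If
$\psi_p\neq0$, we can take $h=1$.

\begin{defn}\label{DefTame}
Let $\Lambda=\Sigma\cup\partial M$. The bundle is \emph{tame at} $p\in\Lambda$
if near $p$ the set $\Lambda\setminus\{p\}$ is a disjoint union of finitely many
smooth arcs (possibly none), each of which
\begin{enumerate}[(a)]
\item extends to a $C^1$-regular arc starting at $p$,
\item consists of ordinary points and is collapsed or non-collapsed,
\item satisfies $\int|\vartheta(\ell)|<\infty$.
\end{enumerate}
It is \emph{tame} if it is tame at every point of $\Lambda$.
\end{defn}

\begin{prop}\label{PropTame}
The bundle is tame at $p\in\Lambda$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\psi$ is analytic at $p$.
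\item $p$ is a regular point, an $A_2$-point or a peak. If
$p\in\Sigma\cap\partial M$, we require that $p$ is isolated in
$\Sigma\cap\partial M$ and that the geodesic curvature measure of $\partial M$
is absolutely integrable near $p$.
\item The Jacobian ideal of $\lambda$ at $p$ has finite codimension, and all
other singular points near $p$ are $A_2$-points. If $p\in\partial M$, we require
that $\lambda|_{\partial M}$ is not flat at $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that an arc has a parameterization $\gamma(t)$ which is smooth up to
$t=0$, and that for small $t>0$ its direction line contains a smooth section
which is not flat at $t=0$. This section is $t^j\zeta(t)$ with $\zeta$ smooth
and $\zeta(0)\ne0$. Then $\vartheta(\ell)=\vartheta(\zeta)$ is smooth up to
$t=0$, and (c) holds.

(i) By Puiseux's theorem, the germ of $\Lambda$ is a finite union of
half-branches with analytic parameterizations $\gamma(t)=t^k(w+O(t))$, $w\neq0$,
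$t\ge0$. They are $C^1$-regular in the parameter $t^k$. Let $h$ be a greatest
common divisor of the entries of $\psi$ in the factorial ring $\R\{u,v\}$.
Coprime germs in two variables have no common zero near $p$, except possibly
$p$. So $\varphi=\psi/h$ has no zeros in a punctured neighborhood of $p$, and
all its points are ordinary. If the analytic section $\varphi(\dot\gamma(t))$
is not identically zero, the arc is non-collapsed near $p$ and this section
spans $\ell$. Otherwise the arc is collapsed, and $\ell$ contains a column of
$\varphi_{\gamma(t)}$ which is not identically zero. In both cases (c) follows.

(ii) Only (c) for the singular arcs has to be checked. Take a smooth vector
field $X$ with $\psi(X_p)\ne0$. On these arcs $\ell=\im\psi=\R\psi(X)$. Hence
$\vartheta(\ell)$ is the restriction of a smooth form to an arc of finite length.

(iii) Extend $\psi$ smoothly across $\partial M$ if necessary. By finite
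determinacy (\cite{T}), $\lambda$ is a polynomial in a suitable chart. So its
zero set consists of half-branches $\gamma$ as in (i). Near $p$ they meet
$\partial M$ at most at $p$, and those contained in $M$ are non-collapsed with
$\ell=\im\psi$. The Jacobian ideal contains a power of the maximal ideal, and
$\lambda$ is quadratic in $\psi$. Therefore $c|x|^j\le|d\lambda|\le C|\psi|$
for some $j$ and $c,C>0$, and some column of $\psi_{\gamma(t)}$ is not flat. On
$\partial M$ we have $|\lambda|\le C|\psi(T)|$, so $\psi(T)$ is not flat either.
\end{proof}

Assume that the bundle is tame. By compactness $\Lambda$ is a finite graph. We
fix a finite set $V\subset\Lambda$ of \emph{vertices} such that the components
of $\Lambda\setminus V$, called \emph{edges}, are smooth open arcs satisfying
(b) and (c). Every edge lies in $\partial M$ or in $\Sigma\setminus\partial M$.

\begin{defn}
On an edge of $\partial M$, with the boundary orientation, we put
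$\hat\kappa_gd\tau=\vartheta(\ell)$. The union of the boundary edges adjacent to
$M^\pm$ is denoted by $\partial^\pm M$. On an interior edge which separates
$M^+$ from $M^-$, oriented as the boundary of $M^+$, we put
$\kappa_sd\tau=\vartheta(\ell)$. On the rest of $\Sigma$ we put
$\kappa_sd\tau=0$.
\end{defn}

At regular boundary points and at interior $A_2$-points these are the usual
measures. On a collapsed edge the arc length $d\tau$ vanishes but
$\vartheta(\ell)$ need not, so there $\kappa_sd\tau$ and $\hat\kappa_gd\tau$ are
to be read as single symbols. For example, the singular circle of the double
cone $(v\cos u,v\sin u,cv)$ has total singular curvature $-2\pi/\sqrt{1+c^2}$.

Let $U$ be a small coordinate disc or half-disc centered at a vertex $p$. The
components of $U\setminus\Lambda$ are the \emph{sectors} at $p$. A sector $S$
has the sign $\eps=\sgn\lambda|_S$. Either it is a punctured disc, or it runs
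counterclockwise from a \emph{side} $\sigma_0$ to a side $\sigma_1$. The sides
do not include $p$, and are treated as distinct even if they are the same arc.

A \emph{radial field} on $S$ is a continuous nowhere zero vector field $X$ on
$S$ and its sides with three properties. Its angle with the position vector
tends to $0$ at $p$, it is tangent to the non-collapsed sides, and it points
strictly into $S$ along the collapsed sides. Near $p$ these conditions are
convex and independent of the chart. Such fields exist. Indeed, in polar
coordinates $(r,t)$ the sides are graphs $t=t_i(r)$ with $rt_i'(r)\to0$. Take
$X=\partial_r+a\,\partial_t$, where $a$ is affine in $t$, equals $t_i'$ on a
non-collapsed side $\sigma_i$, and equals $t_i'+(-1)^i$ on a collapsed one.

Near a point of a side, $h$ has constant sign in $S$ and $\varphi(X)\ne0$. So
$\psi(X)/|\psi(X)|$ extends continuously to the sides, where it spans $\ell$.
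Let $\theta$ be its continuous argument in a smooth positive orthonormal frame
on $U$. Along $\sigma_i$ we have $d\theta=\vartheta(\ell)+\omega$, so by (c)
the function $\theta|_{\sigma_i}$ has a finite limit $\theta_i$ at $p$.

\begin{defn}\label{DefAngle}
The \emph{interior angle} of a sector with sides is
\[
\alpha(S)=\eps(\theta_1-\theta_0)+\frac\pi2\cdot\#\{\text{collapsed sides of }S\}.
\]
For a punctured disc we put $\alpha(S)=2\pi\eps\ind_p\psi(X)$. Let
$\alpha_\pm(p)$ be the sum of the interior angles of the sectors of sign $\pm$
at $p$, and let $m_\pm(p)$ be the number of those which have sides. The
\emph{defect} of $p$ is
\[
\delta(p)=\begin{cases}2\pi-\alpha_+(p)-\alpha_-(p)&\text{if }p\notin\partial M,\\
\pi-\alpha_+(p)-\alpha_-(p)&\text{if }p\in\partial M.\end{cases}
\]
\end{defn}

A linear homotopy of radial fields does not change $\psi(X)/|\psi(X)|$ on the
sides. Hence $\alpha(S)$ does not depend on $X$. The next two propositions
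evaluate these angles.

\begin{prop}\label{PropOrdinary}
Let $p$ be an ordinary vertex. Then $\delta(p)=0$ if $p\notin\partial M$. The
same holds for $p\in\partial M$ if $\varphi(T_p\partial M)\ne0$, or if both
boundary edges at $p$ are collapsed.
\end{prop}

\begin{proof}
If $\varphi_p$ is invertible, no side is collapsed, and $\alpha(S)$ is the angle
of the tangent cone of $S$ for the inner product
$\varphi_p^*\langle\cdot,\cdot\rangle$. The claim follows.

Let $\varphi_p$ have rank one, and choose the frame so that $e_1(p)$ spans
$\im\varphi_p$. The $1$-form $\langle\varphi,e_1\rangle$ does not vanish, so it
is a positive multiple of $du$ in some positive chart $(u,v)$ centered at $p$.
(The boundary may be curved in this chart.) After rescaling $u$ we have
$\varphi_p(\partial_u)=e_1$ and $\varphi(\partial_v)=\eta e_2$. Here
$\eta(p)=0$, and $\eta$ has the sign of $\lambda$ outside $\Sigma$.

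Let $\beta$ be a continuous argument of a radial field on $S$. Let $b$ be the
argument of $(\cos\beta,|\eta|\sin\beta)$ with $|b-\beta|<\pi/2$. Since
$(\varphi(\partial_u),e_2)$ tends to $(e_1,e_2)$, the function $\eps\theta-b$
has a limit at $p$. For a punctured disc this gives $\alpha(S)=2\pi$. Otherwise
\begin{equation}\label{EqB}
\alpha(S)=[\beta]+[b-\beta]+\frac\pi2\cdot\#\{\text{collapsed sides of }S\},
\end{equation}
where $[\,\cdot\,]$ is the limit along $\sigma_1$ minus the limit along
$\sigma_0$.

The numbers $[\beta]$ are the Euclidean angles of the sectors. They add up to
$2\pi$, or to $\pi$ on the boundary. On a collapsed side $u=\eta=0$, and $\beta$
tends to $\pi/2$ modulo $\pi$, from above on $\sigma_0$ and from below on
$\sigma_1$. So $b-\beta$ tends to $\pi/2$ and $-\pi/2$ respectively, which
cancels the contribution of this side to the last term of \eqref{EqB}. On a
non-collapsed interior edge, $b-\beta$ is the same for both adjacent sectors and
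cancels in the sum. Finally, if $\varphi(T_p\partial M)\ne0$, the limits of
$\beta$ on the two boundary edges differ by $\pi$ and have non-zero cosine. So
the limits of $b-\beta$ on these edges agree and cancel as well.
\end{proof}

\begin{rem}\label{RemAngles}
Definition \ref{DefAngle} extends the angles of \cite{SUY1,DZ}. Let $\psi_p$
have rank one, and take $h=1$ above. Suppose that each side of $S$ is a
non-collapsed singular arc or a boundary arc transversal to $\ker\psi_p$. Then
$u\neq0$ on the sides, and $\alpha(S)=[b]$ is $\pi$ times the number of halves
of the curve $\{u=0\}$ contained in $S$. If $e_1$ spans the image of the larger
eigendirection of $ds^2$ with respect to a Riemannian metric $g$, this curve is
the null coordinate curve of a $g$-coordinate system. So we get the value given
by Proposition 2.15 in \cite{SUY1}. If one side is a non-collapsed boundary arc
tangent to $\ker\psi_p$ and the other side is transversal to it, then
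$[b]\in[0,\pi]$. Hence $\alpha(S)$ is the angle between the initial vectors, as
in \cite{DZ}.
\end{rem}

\begin{prop}\label{PropHomog}
Suppose that at a vertex $p$, in a positive chart and a positive orthonormal
frame, $\psi=dQ+O(|x|^k)$, where $Q:\R^2\to\R^2$ is a homogeneous polynomial map
of degree $k$ vanishing only at $0$. Let $q(t)$ be a continuous argument of
$Q(\cos t,\sin t)$. Then
\[
\alpha_\pm(p)=\int_I\max\{\pm q'(t),0\}\,dt,
\]
where $I=[0,2\pi]$, or $I=[0,\pi]$ if $M$ is the upper half-plane near $p$.
\end{prop}

\begin{proof}
For unit vectors $X$ whose angle with the position vector tends to $0$, we have
$r^{1-k}\psi(X)=kQ(\cos t,\sin t)+o(1)$ uniformly in $t$. So no side is
collapsed, and a sector with tangent cone $t_0\le t\le t_1$ has the angle
$\eps(q(t_1)-q(t_0))$. Moreover
\[
\lambda=kr^{2k-2}|Q(\cos t,\sin t)|^2q'(t)+O(r^{2k-1}),
\]
so $\eps q'\ge0$ on $(t_0,t_1)$. It remains to sum over the sectors.
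\end{proof}

At a $D_4^-$-point of a front, $Q$ is linearly equivalent to $z\mapsto z^2$, so
$\delta(p)=-2\pi$. At a $D_4^+$-point we can take $Q=u^2a+v^2b$ with $a,b$
independent, so $\alpha_\pm(p)=2\angle(a,b)$ (compare \cite{S1,S2}). These
points are tame by Proposition \ref{PropTame}(i), because they have polynomial
normal forms.

\begin{thm}[The Gauss-Bonnet formulas for tame bundles]\label{ThmSurfaces}
For every tame coherent tangent bundle over a compact oriented surface $M$,
possibly with boundary,
\begin{align}
\label{EqPlus}
2\pi\chi(M)&=\int_MKdA+2\int_\Sigma\kappa_sd\tau
+\int_{\partial^+M}\hat\kappa_gd\tau-\int_{\partial^-M}\hat\kappa_gd\tau
+\sum_{p\in V}\delta(p),\\
\label{EqMinus}
\int_MKd\hat A&+\int_{\partial M}\hat\kappa_gd\tau
=2\pi\big(\chi(M^+)-\chi(M^-)\big)\\
\nonumber&\qquad\qquad+\sum_{p\in V}
\Big(\alpha_+(p)-\alpha_-(p)-\pi\big(m_+(p)-m_-(p)\big)\Big),
\end{align}
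and all the integrals converge absolutely. In particular this holds whenever
$\psi$ is analytic at every point and $\Sigma$ is nowhere dense.
\end{thm}

\begin{rem}
The situation of \cite{DZ} falls under Proposition \ref{PropTame}(ii) (for the
boundary integral see Proposition 2.19 in \cite{DZ}). By Remark \ref{RemAngles}
we may insert the angles listed in Proposition 2.12 and Theorem 2.13 of
\cite{DZ}. Then \eqref{EqPlus} becomes \eqref{EqDZ}, and \eqref{EqMinus} becomes
the second formula of \cite{DZ}, with one difference of convention. In the
notation of that paper, $\sum_{p\in\Sigma\cap V}(m_+(p)-m_-(p))$ equals
$\#P_{\partial M^+}-\#P_{\partial M^-}$, which appears there with the
coefficient $+\pi$. The reason is that the proof in \cite{DZ} uses the additive
Euler characteristic of $M^\pm$, for which an open arc of
$\partial M\setminus\Sigma$ counts as $-1$. This lowers $\chi(M^+)-\chi(M^-)$ by
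exactly $\#P_{\partial M^+}-\#P_{\partial M^-}$.
\end{rem}

\begin{rem}\label{RemSharp}
Condition (c) cannot be omitted, even if $\lambda$ is nowhere flat. On the disc
of radius $\frac12$ let $\psi=df$, where
\[
f(u,v)=\big(a(u)+v^2,\ b(u)+uv^2\big),\qquad
a'=e^{-1/u^2}\sin\tfrac1u,\quad b'=e^{-1/u^2}.
\]
Then $\lambda=-2v\big(v^2+e^{-1/u^2}(1-u\sin\frac1u)\big)$. So $\Sigma=\{v=0\}$,
and all singular points except the origin are $A_2$-points. But
$\kappa_sd\tau=\pm d\arctan(\sin\frac1u)$, so the total singular curvature does
not exist, even as an improper integral.
\end{rem}

\section{The proof of Theorem \ref{ThmSurfaces}}\label{SecProof1}

We use the following standard consequence of Stokes' theorem. Let $s$ be a
continuous section of $\E$ over a compact surface with corners $R$, with
finitely many zeros, none of them on $\partial R$. Then
\begin{equation}\label{EqStokes}
\int_R\Omega+\int_{\partial R}\vartheta(s)=2\pi\sum_{s(x)=0}\ind_xs.
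\end{equation}

A \emph{face} is a component of $M\setminus\Lambda$. For a face $F$ we write
$\partial F$ for the sum of the adjacent edges, oriented so that $F$ is on the
left. An edge occurs twice if $F$ lies on both of its sides. Let $c(F)$ be the
number of terms in this sum. It is also the number of sectors with sides
contained in $F$.

\begin{lem}\label{LemFace}
If $F$ is a face and $\eps=\sgn\lambda|_F$, then
\begin{equation}\label{EqFace}
\eps\left(\int_F\Omega+\int_{\partial F}\vartheta(\ell)\right)
=2\pi\chi(F)-\pi c(F)+\sum_{S\subset F}\alpha(S).
\end{equation}
\end{lem}

\begin{proof}
Remove from $M$ the open coordinate discs of a small radius $r$ around the
vertices, and cut the rest along the edges. Let $F_r$ be the piece corresponding
to $F$. The edges cross the small circles transversally, so $F_r$ is a compact
surface with corners, and $\chi(F_r)=\chi(F)$. Its boundary consists of $c(F)$
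truncated edges, whose sum we denote by $\partial_rF$, and of one circular arc
or circle $C_r(S)$ for each sector $S\subset F$. We orient $C_r(S)$
counterclockwise, which is opposite to its orientation in $\partial F_r$.

Fix a Riemannian metric on $M$, and let $|\psi|$ be the Hilbert-Schmidt norm.
Since the edges consist of ordinary points, $\psi/|\psi|$ extends to a
continuous homomorphism $\psi_0$ on $F_r$, locally equal to
$\pm\varphi/|\varphi|$. Let $j$ and $J$ be the rotations by $\pi/2$ in $TM$ and
$\E$, and put $\psi_t=\psi_0+t\eps J\psi_0j^{-1}$. In positive orthonormal
frames $J\psi_0j^{-1}$ is the cofactor matrix of $\psi_0$. Hence
\[
\eps\det\psi_t=(1+t^2)\,\eps\det\psi_0+t>0\qquad\text{on }F_r\text{ for }t>0.
\]

Define a continuous nowhere zero vector field $Y$ along $\partial F_r$ as
follows. On $C_r(S)$ it is a radial field $X$ of $S$. On a collapsed edge it
points strictly into $F$. On a non-collapsed edge with oriented tangent $T$ it
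turns from the direction of $T$ to that of $-T$ through vectors pointing into
$F$. These prescriptions are compatible at the corners. The field $Y$ lies
everywhere in the closed inward tangent cone of $F_r$, so it is homotopic to a
strictly inward field. By the Poincar\'e-Hopf theorem it extends to $F_r$ with
finitely many zeros of total index $\chi(F)$. Thus \eqref{EqStokes} gives
\[
\int_{F_r}\Omega+\int_{\partial F_r}\vartheta(\psi_t(Y))=2\pi\eps\chi(F)
\qquad(t>0).
\]

Along a non-collapsed edge the angle from $\psi_t(T)$ to $\psi_t(Y)$ changes
from $0$ to $\eps\pi$. So the integral over this edge is
$\int\vartheta(\psi_t(T))+\eps\pi$. Now let $t\to0$ with $r$ fixed. The sections
$\psi_t(T)$ on the non-collapsed edges, and $\psi_t(Y)$ on the collapsed edges,
converge uniformly to nowhere zero sections of $\ell$. On $C_r(S)$ the section
$\psi_t(Y)$ converges uniformly to the nowhere zero section $\psi_0(X)$. If $c'$
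of the edges in $\partial F$ are non-collapsed, we obtain
\[
\int_{F_r}\Omega+\int_{\partial_rF}\vartheta(\ell)+\eps\pi c'
-\sum_{S\subset F}\int_{C_r(S)}\vartheta(\psi_0(X))=2\pi\eps\chi(F).
\]
Finally let $r\to0$. The integrals of $\omega$ over $C_r(S)$ tend to $0$, and
each of the $c(F)-c'$ collapsed edges supplies two collapsed sides. By
Definition \ref{DefAngle},
\[
\eps\sum_{S\subset F}\int_{C_r(S)}\vartheta(\psi_0(X))\longrightarrow
\sum_{S\subset F}\alpha(S)-\pi\big(c(F)-c'\big).
\]
Together with Definition \ref{DefTame}(c) this proves \eqref{EqFace}.
\end{proof}

Add the equalities \eqref{EqFace} over all faces. An edge separating $M^+$ from
$M^-$ contributes $2\int\kappa_sd\tau$ to the left-hand side. The two
contributions of any other interior edge cancel. So the left-hand side becomes
the sum of the four integral terms in \eqref{EqPlus}. Let $v_0,e_0$ be the
numbers of interior vertices and edges, and let $v_1=e_1$ be the numbers of
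boundary vertices and edges. Then
\[
\sum_F\chi(F)=\chi(M)-v_0+e_0,\qquad\sum_Fc(F)=2e_0+v_1 .
\]
So the right-hand side becomes
\[
2\pi\chi(M)-2\pi v_0-\pi v_1+\sum_{p\in V}\big(\alpha_+(p)+\alpha_-(p)\big)
=2\pi\chi(M)-\sum_{p\in V}\delta(p).
\]
This is \eqref{EqPlus}.

Next multiply \eqref{EqFace} by $\eps$ and add. Now all interior edges cancel.
The surface $M^\pm$ is homotopy equivalent to $M^\pm\setminus\partial M$, which
is the union of the faces of sign $\pm$. The sum of $c(F)$ over these faces is
$\sum_pm_\pm(p)$. This gives \eqref{EqMinus}.\qed

\section{The Gauss-Bonnet theorem in higher dimensions}\label{SecHigher}

Let $n\ge2$ be arbitrary. For a positive orthonormal frame $e_1,\dots,e_n$ of
$\E$ put $\Omega_{ij}=\langle R^De_j,e_i\rangle$, where $R^D$ is the curvature
of $D$. Given $1$-forms $\beta_i$ indexed by a set $I\subset\{1,\dots,n\}$ with
$d$ elements, put
\[
P_k(\beta_i:i\in I)=\sum\frac{\sgn(i_1,\dots,i_d)}{2^kk!\,(d-2k)!}\,
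\Omega_{i_1i_2}\wedge\dots\wedge\Omega_{i_{2k-1}i_{2k}}\wedge
\beta_{i_{2k+1}}\wedge\dots\wedge\beta_{i_d},
\]
the sum being taken over all orderings of $I$. The \emph{Euler form} is
$e(D)=(2\pi)^{-n/2}\mathrm{Pf}(\Omega_{ij})$ for even $n$, and $e(D)=0$ for odd
$n$. On $M^\pm$ the form $\pm e(D)$ is the Gauss-Bonnet-Chern integrand of
$ds^2$.

On the unit sphere bundle $S\E$ take frames in which $e_1$ is the tautological
section, and let $\theta_i=\langle De_1,e_i\rangle$. \emph{Chern's form}
(\cite{C}), normalized to have integral $1$ on the fibers, is
\begin{equation}\label{EqPhi}
\Phi=\sum_{2k\le n-1}\frac{\Gamma(\frac n2-k)}{2^{k+1}\pi^{n/2}}\,
P_k(\theta_2,\dots,\theta_n).
\end{equation}
Replacing $(e_1,e_2)$ by $(-e_1,-e_2)$ shows that
$(-\nu)^*\Phi=(-1)^n\nu^*\Phi$ for a unit section $\nu$. For $n=2$ we have
$2\pi e(D)=\Omega$ and $2\pi\nu^*\Phi=\vartheta(\nu)$.

A covector $\xi\in T_p^*M$ is \emph{critical} if $\xi(X)\ge0$ for all
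$X\in T_pM$ which do not point out of $M$. At an interior point this means
$\xi=0$. A \emph{critical point} of a $1$-form is a point at which its value is
critical. We assign indices to critical points in the spirit of \cite{Mo}. Fix a
collar $(-1,0]\times\partial M$ with coordinate $t$, and attach
$[0,\infty)\times\partial M$ to $M$. Extend a continuous $1$-form $\xi$ by
\[
\tilde\xi_{(t,x')}=\xi_{(0,x')}+t\,dt\qquad(t\ge0).
\]
The zeros of $\tilde\xi$ correspond bijectively to the critical points of $\xi$.
For an isolated critical point $p$, let $\ind_p\xi$ be the index of the
corresponding zero. Since $\tilde\xi(\partial_t)>0$ for large $t$, the
Poincar\'e-Hopf theorem gives
\begin{equation}\label{EqPH}
\sum_p\ind_p\xi=\chi(M)
\end{equation}
whenever all critical points are isolated.

\begin{defn}
For $s\in\E$ let $\psi^*s=\langle s,\psi(\cdot)\rangle$. Let $Z\subset\E$ be the
closed set of all $s$ such that $\psi^*s$ is critical. The \emph{normal set} is
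$\N=Z\cap S\E$. We denote by $\N_\reg$ the set of points near which $\N$ is a
smooth $(n-1)$-dimensional submanifold without boundary, lying entirely over
$\partial M$ or entirely over $M\setminus\partial M$. We denote by $Z_\reg$ the
union of the cone $\{\rho s:\rho>0,\ s\in\N_\reg\}$ and the zero section over
$M\setminus(\Sigma\cup\partial M)$.
\end{defn}

The set $Z_\reg$ is an $n$-manifold and is open in $Z$. Let $y_1,\dots,y_n$ be
the fiber coordinates in a positive frame. For a smooth local section $s$
through $z\in Z_\reg$ put
\[
\Theta_s=d(y_1-s_1)\wedge\dots\wedge d(y_n-s_n)\big|_{T_zZ}.
\]
A change of the positive frame multiplies $\Theta_s$ by a positive number.

\begin{lem}\label{LemMult}
On every oriented open subset of $Z_\reg$ there is a locally constant integer
function $\mu$ with the following property. If $s(p)=z$ and $\Theta_s\ne0$, then
$p$ is an isolated critical point of $\psi^*s$ and
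\[
\ind_p\psi^*s=\mu(z)\sgn\Theta_s .
\]
The function $\mu$ changes sign with the orientation.
\end{lem}

\begin{proof}
Suppose first that $p\notin\partial M$. In local coordinates $Z$ is the zero set
of the map $G(x,y)=\psi_x^*y\in\R^n$. Take a neighborhood $B$ of $z$ such that
$(B,B\cap Z)$ is diffeomorphic to $(\R^{2n},\R^n)$. Then
$B\setminus Z\simeq S^{n-1}$, so the map $G:B\setminus Z\to\R^n\setminus\{0\}$
has a degree, which is locally constant in $z$. The condition $\Theta_s\ne0$
says that the graph of $s$ is transversal to $Z$. So $p$ is isolated, and the
graph of $s$ over a small sphere around $p$ has linking number $\sgn\Theta_s$
with $Z$, up to a sign independent of $s$. The index is the degree of $G$ on
this sphere, and the claim follows.

Let $p\in\partial M$, and use collar coordinates $x=(t,x')$. Put
$t^-=\min\{t,0\}$, $t^+=\max\{t,0\}$ and
\[
G(x,y)=\psi^*_{(t^-,x')}y+t^+dt .
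\]
The extension of $\psi^*s$ is $x\mapsto G(x,s(t^-,x'))$. Near $z$ the set $Z$
lies in $\{t=0\}$. So the corresponding part $\tilde Z$ of $G^{-1}(0)$ is the
graph $t=-\langle y,\psi(\partial_t)\rangle$ over $Z$, which is a smooth
$n$-manifold. For the same reason the homotopy $G(x,s(ct^-,x'))$, $0\le c\le1$,
has no zeros with $t<0$ near $p$. It is constant for $t\ge0$. Hence we may
replace $s$ by $s(0,x')$. The form $\Theta$ of this section on $\tilde Z$
corresponds to $\Theta_s$ on $Z$. The first argument used only the continuity of
$G$, so it applies to $\tilde Z$.
\end{proof}

We call $\mu$ the \emph{multiplicity}. If $G$ is a submersion at the point
considered, then $|\mu|=1$. A local orientation of $\N_\reg$ orients the cone
$(0,\infty)\times\N_\reg$, so it defines $\mu$ on $\N_\reg$. The integral of
$\mu\Phi$ does not depend on these local orientations. We write $\Hm^d$ for the
Hausdorff measure of any smooth Riemannian metric.

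\begin{defn}
The bundle is \emph{moderate} if
\[
\Hm^{n-1}(\N\setminus\N_\reg)=0\qquad\text{and}\qquad
\int_{\N_\reg}|\mu|\,d\Hm^{n-1}<\infty .
\]
\end{defn}

Put
\[
\Sigma_k=\{p\in M:\dim\ker\psi_p=k\},\qquad
B_k=\{p\in\partial M:\dim\ker\psi|_{T_p\partial M}=k\}.
\]
Let $\N^*$ be the part of $\N$ over
$(\Sigma\cap\partial M)\cup\bigcup_{k\ge2}\Sigma_k$. We shall use the elementary
fact that $\Hm^d(A)=0$ implies $\Hm^{d+j}(A\times\R^j)=0$.

\begin{lem}\label{LemSmall}
We have $\Hm^{n-1}(\N^*)=0$ if
\begin{equation}\label{EqSmall}
\begin{gathered}
\Hm^{n-k}(\Sigma_k)=0\ \ (k\ge2),\qquad \Hm^{n-1-k}(B_k)=0\ \ (k\ge1),\\
\Hm^{n-1}(\Sigma\cap\partial M)=0.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Near an interior point of $\Sigma_k$ choose $n-k$ vector fields with independent
images. The unit vectors orthogonal to these images form a smooth
$S^{k-1}$-bundle, which contains the part of $\N$ over $\Sigma_k$. In the same
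way the part over $B_k$ lies locally in a smooth $S^k$-bundle. Apply the fact
above to $\Sigma_k$ for $k\ge2$, to $B_k$ for $k\ge1$, and to $\Sigma\cap B_0$.
\end{proof}

\begin{prop}\label{PropModerate}
The bundle is moderate in each of the following cases.
\begin{enumerate}[(i)]
\item $\psi$ is analytic at every point, and $\dim\Sigma_k\le n-k$,
$\dim B_k\le n-1-k$ for all $k\ge1$.
\item The sections $\psi$ of $\mathrm{Hom}(TM,\E)$ and $\psi|_{T\partial M}$ of
$\mathrm{Hom}(T\partial M,\E)$ are transversal to the strata of constant rank,
and $\Hm^{n-1}(\Sigma\cap\partial M)=0$.
\end{enumerate}
In case (ii) the conditions \eqref{EqSmall} hold.
\end{prop}

\begin{proof}
(i) Let $f_1,\dots,f_n$ be a frame in which $\psi$ is analytic. In the fiber
coordinates $\langle s,f_i\rangle$ the cone $Z$ is semianalytic. So, locally
over $M$, radial projection is a smooth diffeomorphism taking $\N$ to a closed
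semianalytic set. The fibers of $\N$ have dimension $k-1$ over
$\Sigma_k\setminus\partial M$ and at most $k$ over $B_k$. Hence
$\dim\N\le n-1$. Such a set has locally finite $\Hm^{n-1}$-measure and a locally
finite stratification, compatible with the boundary, into connected analytic
manifolds (see \cite{BM} and Section 3.4 in \cite{Fe}). The strata of dimension
$n-1$ lie in $\N_\reg$, and $|\mu|$ is constant on each of them. The other
strata have measure zero. The claim follows by compactness.

(ii) The sets $\Sigma_k$ and $B_k$ have codimension $k^2$ in $M$ and $k(k+1)$ in
$\partial M$. This gives \eqref{EqSmall}. We claim that the section
$s\mapsto\psi^*s$ over $S\E$ is transversal to zero. Let $\psi_p^*s=0$. The
derivatives along the fiber span $\im\psi_p^*$, which is the annihilator of
$\ker\psi_p$. The derivative in a direction $X\in T_pM$, restricted to
$\ker\psi_p$, is $\langle s,(D_X\psi)(\cdot)\rangle$. By transversality,
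$X\mapsto D_X\psi$ maps $T_pM$ onto
$\mathrm{Hom}(\ker\psi_p,\operatorname{coker}\psi_p)$. So these restrictions
fill $(\ker\psi_p)^*$, which proves the claim. The same argument applies to
$s\mapsto\psi^*s|_{T\partial M}$ over $S\E|_{\partial M}$.

Both zero sets are compact and have finite $\Hm^{n-1}$-measure, and their union
contains $\N$. Near a point of $\N\setminus\N^*$ the set $\N$ coincides with one
of them and $G$ is a submersion, so $|\mu|=1$. Lemma \ref{LemSmall} finishes the
proof.
\end{proof}

Let $\Sigma'$ be the set of interior points of $\Sigma_1$ near which $\Sigma$ is
a smooth hypersurface separating $M^+$ from $M^-$. We orient it as the boundary
of $M^+$. Along $\Sigma'$ let $\nu$ be a local unit section orthogonal to
$\im\psi$. For even $n$ the form $\nu^*\Phi$ does not depend on the sign of
$\nu$, and for $n=2$ it equals $\kappa_sd\tau/2\pi$. Along
$\partial M\setminus\Sigma$ let $\nu$ be the unit section orthogonal to
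$\psi(T\partial M)$ with $\langle\nu,\psi(\partial_t)\rangle>0$.

\begin{thm}[The Gauss-Bonnet formula in any dimension]\label{ThmHigher}
For every moderate coherent tangent bundle over a compact oriented $n$-manifold
$M$, possibly with boundary,
\begin{align}\label{EqHigher}
\chi(M)&=\int_{M^+}e(D)-\int_{M^-}e(D)+\big(1+(-1)^n\big)\int_{\Sigma'}\nu^*\Phi\\
\nonumber&\quad+\int_{\partial M\cap M^+}\nu^*\Phi
-\int_{\partial M\cap M^-}\nu^*\Phi+\int_{\N^*\cap\N_\reg}\mu\Phi,
\end{align}
and all the integrals converge absolutely. The last term vanishes if
\eqref{EqSmall} holds.
\end{thm}

The last term replaces the sum of the defects in \eqref{EqPlus}. For instance,
let $p$ be an interior point with $\psi_p=0$, and orient the fiber
$\E_p\subset Z$ as usual. Then $\Theta_s>0$ for every section $s$. So the fiber
over $p$ contributes the integral of $\ind_p\psi^*s$ over the unit vectors
$s(p)\in\N_\reg$, with respect to the normalized measure of the sphere.

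\section{The proof of Theorem \ref{ThmHigher}}\label{SecProof2}

By the theorem of Narasimhan and Ramanan (\cite{NR}), a vector bundle with a
metric and a metric connection over a compact manifold embeds isometrically in a
trivial bundle, in such a way that the connection is the orthogonal projection
of the trivial one. (If there is a boundary, first extend the data to the
double.) So let $\E\subset M\times\R^q$.

Complete $e_1,\dots,e_n$ by a local orthonormal frame $e_\alpha$,
$n<\alpha\le q$, of $\E^\perp$, and put
$\omega_{\alpha i}=\langle de_\alpha,e_i\rangle$. The Gauss equation is
\begin{equation}\label{EqGauss}
\Omega_{ij}=\sum_\alpha\omega_{\alpha i}\wedge\omega_{\alpha j}.
\end{equation}
Let $z$ be the tautological section over the total space of $\E$, and let
$\eta_i=\langle Dz,e_i\rangle$. The Thom form of Mathai and Quillen (\cite{MQ})
is
\[
U=(2\pi)^{-n/2}e^{-|z|^2/2}\sum_{2k\le n}P_k(\eta_1,\dots,\eta_n).
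\]

\begin{lem}\label{LemAverage}
For a moderate bundle, $\displaystyle\chi(M)=\int_{Z_\reg}\mu\,U$.
\end{lem}

\begin{proof}
For $a\in\R^q$ let $s_a$ be the section of $\E$ obtained by projecting $a$
orthogonally. Define $H:\E\oplus\E^\perp\to\R^q$ by $H(z,w)=z+w$. The critical
points of $\psi^*s_a$ correspond bijectively to the pairs $(z,w)\in H^{-1}(a)$
with $z\in Z$.

The set $\Sigma$ lies in the projection of $\N$, so $\Hm^n(\Sigma)=0$. Together
with $\Hm^{n-1}(\N\setminus\N_\reg)=0$ this gives $\Hm^n(Z\setminus Z_\reg)=0$.
Therefore the pairs with $z\in Z\setminus Z_\reg$ form an $\Hm^q$-null set, and
its image under $H$ has Lebesgue measure zero.

The pairs with $z\in Z_\reg$ form a $q$-manifold $L$. Write
$w=\sum w_\alpha e_\alpha$. On $L$ we have
\[
\langle dH,e_i\rangle=\eta_i+\sum_\alpha w_\alpha\omega_{\alpha i},
\]
and $\langle dH,e_\alpha\rangle$ equals $dw_\alpha$ modulo $1$-forms coming from
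$Z_\reg$. Hence the pull-back of the volume form of $\R^q$ to $L$ is
$\pm\Theta\wedge dw_{n+1}\wedge\dots\wedge dw_q$, where
\[
\Theta=\bigwedge_{i=1}^n\Big(\eta_i+\sum_\alpha w_\alpha\omega_{\alpha i}\Big)
\Big|_{T_zZ}.
\]
For fixed $a$, the function $y_i-(s_a)_i$ equals $\langle z-a,e_i\rangle$. At a
point where $a=z+w$, its differential is
$\eta_i-\langle w,de_i\rangle=\langle dH,e_i\rangle$. Thus
$\Theta=\Theta_{s_a}$.

By Sard's theorem, Lemma \ref{LemMult} and \eqref{EqPH}, for almost every $a$
\[
\chi(M)=\sum_{(z,w)\in L\cap H^{-1}(a)}\mu(z)\sgn\Theta .
\]
Integrate this against the standard Gaussian measure of $\R^q$. The area formula
gives
\begin{equation}\label{EqArea}
\chi(M)=\int_{Z_\reg}\mu\int_{\R^{q-n}}(2\pi)^{-q/2}
e^{-(|z|^2+|w|^2)/2}\,\Theta\,dw .
\end{equation}
Its use is justified by absolute convergence. Indeed,
$|\Theta|\le C(1+|z|+|w|)^n$ with respect to the volume of $M$ on the zero
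section and to $d\rho\,d\Hm^{n-1}$ on the cone. Moreover $|\mu|=1$ on the zero
section, and $|\mu|$ is integrable on $\N_\reg$.

Put $\xi_i=\sum_\alpha w_\alpha\omega_{\alpha i}$. By \eqref{EqGauss} the
Gaussian mean of $\xi_i\wedge\xi_j$ is $\Omega_{ij}$. By Wick's formula for
Gaussian moments, the mean of $\xi_{i_1}\wedge\dots\wedge\xi_{i_{2k}}$ is the
Pfaffian of the corresponding submatrix of $(\Omega_{ij})$, and products of odd
length have mean zero. So the mean of $\Theta$ is
$\sum_kP_k(\eta_1,\dots,\eta_n)$, and the inner integral in \eqref{EqArea} is
$U$.
\end{proof}

\begin{lem}\label{LemRadial}
For a moderate bundle,
\[
\int_{Z_\reg}\mu\,U=\int_{M^+}e(D)-\int_{M^-}e(D)+\int_{\N_\reg}\mu\Phi .
\]
\end{lem}

\begin{proof}
Orient the zero section as $M$. There $\eta_i=0$, so $U=e(D)$. At a
non-degenerate zero of $s$ we have $\sgn\Theta_s=(-1)^n\ind s$ and
$\ind\psi^*s=\sgn\lambda\cdot\ind s$. Hence $\mu=(-1)^n\sgn\lambda$. Since
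$e(D)=0$ for odd $n$, this gives the first two terms.

On the cone take $e_1=z/|z|$ and $\rho=|z|$. Then $\eta_1=d\rho$ and
$\eta_i=\rho\theta_i$ for $i\ge2$. Only the terms containing $d\rho$ survive,
because $\dim\N_\reg=n-1$. So
\[
U=(2\pi)^{-n/2}e^{-\rho^2/2}\,d\rho\wedge
\sum_{2k\le n-1}\rho^{n-1-2k}P_k(\theta_2,\dots,\theta_n).
\]
Since
$\int_0^\infty\rho^{n-1-2k}e^{-\rho^2/2}d\rho=2^{n/2-k-1}\Gamma(\frac n2-k)$,
integration in $\rho$ gives \eqref{EqPhi}.
\end{proof}

It remains to compute $\mu$ on $\N_\reg\setminus\N^*$. This set lies over the
interior points of corank one and over the regular boundary points.

Near an interior point of corank one there are positive frames of $\E$ and
$T^*M$ in which $\psi^*=\diag(\lambda_1,1,\dots,1)$, where $\lambda_1$ is a
positive multiple of $\lambda$. Here $\N$ consists of the graphs over $\Sigma$
of two smooth sections $\pm\nu$. So its points belong to $\N_\reg$ exactly where
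$\Sigma$ is a smooth hypersurface. At such a point take a positive chart with
$\Sigma=\{x_1=0\}$, and orient both graphs by $(x_2,\dots,x_n)$. Let $\eps_\pm$
be the sign of $\lambda$ on $\{\pm x_1>0\}$. For $s=(c,x_2,\dots,x_n)$ with
$c=\pm1$ we have $\psi^*s=(c\lambda_1,x_2,\dots,x_n)$. The cone is oriented by
$(cy_1,x_2,\dots,x_n)$, so
\[
\ind_0\psi^*s=c\,\frac{\eps_+-\eps_-}2,\qquad\sgn\Theta_s=(-1)^{n-1}c .
\]
Thus $\mu=(-1)^n(\eps_--\eps_+)/2$ on both graphs. This is $0$ outside
$\Sigma'$. On $\Sigma'$, oriented as the boundary of $M^+=\{x_1<0\}$, it is
$(-1)^n$. So the two graphs together contribute the integral over $\Sigma'$ of
\[
(-1)^n\big(\nu^*\Phi+(-\nu)^*\Phi\big)=\big(1+(-1)^n\big)\nu^*\Phi .
\]

At a regular boundary point take a positive collar chart with $x_1=t$. Choose a
positive frame of $\E$ in which $\psi^*=\diag(\eps,1,\dots,1)$, where
$\eps=\sgn\lambda$. Here $\N$ is the graph of $-\nu$, and we orient it as
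$\partial M$. For $s=(-\eps,x_2,\dots,x_n)$ the extended form is
$(t-1,x_2,\dots,x_n)$ for $t\ge0$, and its zero has index $1$. As above,
$\sgn\Theta_s=(-1)^n\eps$. So $\mu=(-1)^n\eps$, and the contribution is the
integral of $(-1)^n\eps(-\nu)^*\Phi=\eps\nu^*\Phi$.

Now \eqref{EqHigher} follows from Lemmas \ref{LemAverage} and \ref{LemRadial}.
The convergence is absolute because $\Phi$ is bounded and $|\mu|$ is integrable.
The last assertion of the theorem follows from Lemma \ref{LemSmall}.\qed

\section{Applications of the Gauss-Bonnet formulas to maps and frontals}
\label{SecAppl}

The first corollary covers all Morin singularities. It is the unsigned
counterpart of the index formula of \cite{SUY4}. For $n=2$ it puts no
restriction on the set where the null direction is tangent to $\Sigma$.

\begin{cor}
Let $M$ be closed and of even dimension. If $d\lambda\ne0$ on $\Sigma$, then
\[
\chi(M)=\int_{M^+}e(D)-\int_{M^-}e(D)+2\int_\Sigma\nu^*\Phi .
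\]
\end{cor}

\begin{proof}
The hypothesis means that $\Sigma=\Sigma_1$ and that $\psi$ is transversal to
the stratum of corank one. It also gives $\Sigma'=\Sigma$. Apply Proposition
\ref{PropModerate}(ii) and Theorem \ref{ThmHigher}.
\end{proof}

A smooth map $f$ from $M$ to an oriented Riemannian $n$-manifold $W$ defines the
coherent tangent bundle $\E=f^*TW$ with $\psi=df$ (\cite{SUY3}). For large $n$ a
generic map may have singular points of high corank. They turn out to carry no
curvature.

\begin{cor}
Let $\partial W=\emptyset$. For a residual set of smooth maps $f:M\to W$,
formula \eqref{EqHigher} holds without its last term.
\end{cor}

\begin{proof}
By Thom's transversality theorem, for a residual set of maps the jets $j^1f$,
$(j^1f)|_{\partial M}$ and $j^1(f|_{\partial M})$ are transversal to the rank
strata. Then $\Sigma\cap\partial M$ is a finite union of manifolds of dimension
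at most $n-2$, and Proposition \ref{PropModerate}(ii) applies.
\end{proof}

\begin{cor}
Let $M$ be real analytic, and let $f:M\to\R^q$ be an analytic map with finite
fibers. Suppose that $f$ is a frontal, in the sense that $df$ takes values in an
oriented analytic subbundle $\E\subset M\times\R^q$ of rank $n$. Then
\eqref{EqHigher} holds for $\psi=df$, with no further condition on the
singularities of $f$.
\end{cor}

\begin{proof}
Suppose that $\Sigma_k$ contains a submanifold of dimension greater than $n-k$.
The rank of $f$ on it is smaller than its dimension. By the constant rank
theorem, applied where this rank is maximal, $f$ has an infinite fiber. This is
a contradiction. The same argument applies to $B_k$. So the hypotheses of
Proposition \ref{PropModerate}(i) hold.
\end{proof}

Finally we obtain a formula of the type of Quine and Fukuda-Ishikawa
(\cite{Q,FI}) for maps which need be neither stable nor finite. The argument is
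that of Section 4 in \cite{DZ}.

\begin{cor}
Let $f:M\to W$ be an analytic map between compact oriented analytic surfaces,
with $W$ connected and $f(\partial M)\subset\partial W$. Suppose that the
singular set of $f$ is nowhere dense and that $f$ is not constant on any
component of $\partial M$. Then, for any Riemannian metric on $W$,
\[
\deg(f)\chi(W)=\chi(M^+)-\chi(M^-)+\sum_{p\in V}
\left(\frac{\alpha_+(p)-\alpha_-(p)}{2\pi}-\frac{m_+(p)-m_-(p)}2\right).
\]
\end{cor}

\begin{proof}
By analyticity $df(T)$ has finitely many zeros on $\partial M$. So the boundary
edges are non-collapsed, and their direction line is $f^*T\partial W$. Hence
$Kd\hat A$ and $\hat\kappa_gd\tau$ are the pull-backs of the curvature form of
$W$ and of the geodesic curvature form of $\partial W$. We have
$f_*[\partial M]=\deg(f)[\partial W]$. By the classical Gauss-Bonnet theorem for
$W$, the left-hand side of \eqref{EqMinus} equals $2\pi\deg(f)\chi(W)$.
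\end{proof}

\end{document}
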